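\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hc}{h_{\mathrm c}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\var}{\mathrm{var}}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
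\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Motivic Picard--Lefschetz Formula\\ via Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the motivic Picard--Lefschetz formula of Azouri and
Jacobsen for quasi-homogeneous singularities. The monodromy of a degeneration
with two branches is read off from one morphism of triangles, whose source is
the Mayer--Vietoris triangle of the special fibre. We treat both total and
unipotent nearby cycles. For the latter, the original statement needs a
correction.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a direct proof of the motivic Picard--Lefschetz formula of
Azouri and Jacobsen~\cite[Thms.~1.1 and~5.7]{AJ}. The formula expresses the
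nearby cycles motive at an isolated quasi-homogeneous singularity, and its
monodromy, through a projective hypersurface and a hyperplane section.

Let $k$ be a field and let $f\colon X\to\Aff^1=\Spec k[t]$ be a morphism with
special fibre $X_\sigma=f^{-1}(0)$. Ayoub's theory~\cite{Ay07,Ay14} attaches to
$f$ the total nearby cycles $\Psi_f\one$, an \'etale motive over $X_\sigma$ with
rational coefficients, and a monodromy operator
$N\colon\Psi_f\one\to\Psi_f\one(-1)$. If $f$ is smooth away from one point
$o\in X_\sigma$, then $N$ carries the same information as the \emph{variation}
\[
\var\colon o^*\Psi_f\one\to o^!\Psi_f\one(-1).
\]

Suppose that the singularity is defined by a polynomial $F(T_0,\dots,T_n)$ of
degree $r$ for weights $a_0,\dots,a_n$ (Def.~\ref{def:sing}). The homogeneous
case is that of weights $1$. Put
\[
D:=V(F-T_{n+1}^r)\subset\PP(a_0,\dots,a_n,1),\qquad
C:=D\cap\{T_{n+1}=0\},\qquad A:=D\setminus C .
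\]
Write $h$ for the cohomological motive and $\hc$ for its version with compact
support. Localization along $C\subset D$ gives boundary maps
\[
\alpha\colon h(A)\to h(C)(-1)[-1],\qquad \beta\colon h(C)[-1]\to\hc(A).
\]

\begin{thm}[The general Picard--Lefschetz formula]\label{thm:main}
Let $f\colon X\to\Aff^1$ be flat and quasi-projective, with $X$ regular. Suppose
that $f$ is smooth outside a point $o\in X_\sigma$, and that $o$ is a
quasi-homogeneous singularity defined by $F$, of degree $r$. Then there are
natural isomorphisms
\[
o^*\Psi_f\one\simeq h(A),\qquad o^!\Psi_f\one\simeq\hc(A),
\]
and they fit into a commutative diagram
\[
\begin{tikzcd}
o^*\Psi_f\one \ar[rr,"-r\cdot\var"] \ar[d,"\simeq"'] && o^!\Psi_f\one(-1)\\
h(A)\ar[r,"\alpha"] & h(C)(-1)[-1]\ar[r,"\beta(-1)"] & \hc(A)(-1).\ar[u,"\simeq"']
\end{tikzcd}
\]
\end{thm}

\begin{rmk}[Total and unipotent nearby cycles]\label{rmk:correction}
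In~\cite{AJ} this statement is printed for the \emph{unipotent} nearby cycles
$\Upsilon_f$, and in that form it is not correct. For $f=x^2$ on $\Aff^1$, the
scheme $A$ consists of two points, whereas $\Upsilon_f\one\simeq\one$ by
Lemma~\ref{lem:basic}. Remark~\ref{rmk:even} gives such an example in every even
dimension. The discrepancy comes from the invariance under $t\mapsto t^r$ used
in~\cite[Prop.~3.1]{AJ}, which is a property of the total functor. We therefore
prove the statement for the total functor. We also prove it for $\Upsilon_f$,
where $h(A)$ and $\hc(A)$ have to be replaced by their $\mu_r$-invariants
(Cor.~\ref{cor:unipotent}).
\end{rmk}

\paragraph{Proof strategy.}
Like Illusie~\cite{Ill} and Azouri--Jacobsen, we pass to a model whose special
fibre $Z$ has two smooth branches $D$ and $E$ meeting in $C$. One weighted blowup
produces it for all weights at once (\S\,\ref{sec:model}). On this model we keep
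the original function $t$, so that
\[
\dv(t)=r(D+E).
\]
The boundary map of Ayoub's monodromy triangle sends the unit to the Kummer class
of $t$, and the residue of that class is $\dv(t)$. These two facts form a
commutative square. We complete the square to a morphism out of the
Mayer--Vietoris triangle $\one_Z\to\one_D\oplus\one_E\to\one_C$, and the last
square of that morphism is the formula (\S\,\ref{sec:monodromy}). The factor $r$
is the multiplicity of $t$, and the sign is the one in the Mayer--Vietoris
triangle.

The argument of~\cite{AJ} first finds the variation up to a constant. It then
identifies the constant by reducing to the curve $xy=t$, relating that curve to
the nearby cycles of the Kummer motive through a non-proper direct image, and
computing in the logarithm algebra. None of these steps occurs here, and neither
does the formula for $N$ under ramified base change. We use no realization
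functor. Beyond the six operations, the inputs for Thm.~\ref{thm:main} are the
standard facts listed in Props.~\ref{prop:motives} and~\ref{prop:log}.

\paragraph{Quadratic singularities.}
For an ordinary double point over an algebraically closed field, $C$ and $D$ are
split quadrics. The variation is then zero in even dimension and factors through
one Tate motive in odd dimension. This is the second theorem of~\cite{AJ}, and we
include its deduction from Thm.~\ref{thm:main} in \S\,\ref{sec:quadratic}.

\paragraph{Historical context.}
Deligne carried the formula of Picard and Lefschetz over to \'etale
cohomology~\cite[Exp.~XV]{SGA7}. Illusie's algebraic proof~\cite{Ill} introduced
the reduction to two branches, and Azouri~\cite{Az} constructed such models for
quasi-homogeneous singularities. The motivic statement is due to Azouri and
Jacobsen; see also the survey~\cite{Az25}. Theirs is the only earlier proof we
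know of, and its available version postpones several steps. They also observe
that their constant can be taken from Illusie's theorem by $\ell$-adic
realization.

The idea of comparing the Mayer--Vietoris resolution of the special fibre with
multiplication by the class of $t$ is classical. It underlies the complexes of
Steenbrink~\cite{St} and Rapoport--Zink~\cite{RZ}, and it is explicit in
T.~Saito's treatment~\cite{Sa}. Those arguments work with actual complexes or
with a $t$-structure. What we add is that, for two branches, the octahedral axiom
suffices, so that the comparison can be made for motives.

\section{Preliminaries}

\subsection{Notation and conventions}

Schemes are quasi-projective over $k$, and smooth means smooth over $k$ unless it
is said of a morphism. For $f\colon X\to\Aff^1$ we write $i\colon X_\sigma\to X$
for the special fibre, $j\colon X_\eta\to X$ for its complement, and
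$f_\eta\colon X_\eta\to\Gm$ for the restriction of $f$.

Let $\DA(S)$ be the category of \'etale motives over $S$ with rational
coefficients. We use its six operations freely~\cite{Ay07,Ay14,CD}. Recall that
$\DA(S)=\DA(S_{\mathrm{red}})$, that direct images commute with colimits, and
that for a finite \'etale cover $q$ the normalized trace is a retraction of
$\id\to q_*q^*$. We identify a motive on a closed subscheme $W\subset S$ with its
direct image on $S$, and we write $1$ for the restriction map $\one_S\to\one_W$.
For motives and for their morphisms we abbreviate
\[
M':=M(-1)[-1].
\]

\subsection{Singularities}

\begin{defn}\label{def:sing}
Give $T_0,\dots,T_n$ positive integer weights $a_0,\dots,a_n$. Let
$F\in k[T_0,\dots,T_n]$ be weighted homogeneous of degree $r$, with $r$
invertible in $k$. Assume that at every geometric point $z\neq0$ of the affine
cone $\{F=0\}$,
\begin{enumerate}
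\item[(a)] $dF(z)\neq0$, and
\item[(b)] $\gcd\{a_i: z_i\neq0\}=1$.
\end{enumerate}
A $k$-point $o\in X_\sigma$ is a \emph{quasi-homogeneous singularity defined by
$F$} if $\mathcal O_{X,o}$ has a regular system of parameters $x_0,\dots,x_n$
such that $f-F(x)$ lies in the ideal generated by the monomials $x^I$ of weighted
degree $|I|>r$.
\end{defn}

\begin{rmk}
This covers both definitions in~\cite[\S\,2.2]{AJ}. (The rationality of $o$ is
implicit in their theorem, which takes place in $\DA(k)$.) For weights $1$,
condition (a) is the smoothness of $V(F)\subset\PP^n$, and (b) is automatic. In
the weighted case they assume that $V(F(y_0^{a_0},\dots,y_n^{a_n}))\subset\PP^n$
is smooth, which gives (a) by the chain rule. They also assume that the weights
are pairwise coprime and that $F$ is non-zero at the $i$th coordinate point when
$a_i>1$, which gives (b).
\end{rmk}

\subsection{Motives}

\begin{prop}[see \cite{Ay07,CD}]\label{prop:motives}
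Let $S$ be smooth.
\begin{enumerate}
\item We have $\Hom(\one_S,\one_S(-1)[p])=0$ for all $p$, and $\End(\one_S)$ is
the ring of locally constant functions $S\to\Q$.
\item \textup{(Purity.)} If $w\colon W\to S$ is a smooth closed subscheme of
codimension $d$, then $w^!\one\simeq\one(-d)[-2d]$. This isomorphism is
compatible with pullback along morphisms of smooth schemes transversal to $W$.
\end{enumerate}
\end{prop}

Let $C$ be a smooth divisor in a smooth scheme $D$, with complement
$v\colon A\to D$. The maps $\alpha$ and $\beta$ are those of the distinguished
localization triangles
\begin{gather}
\one_C(-1)[-2]\longrightarrow\one_D\longrightarrow v_*\one
   \xrightarrow{\ \alpha\ }\one_C', \label{eq:alpha}\\
\one_C[-1]\xrightarrow{\ \beta\ }v_!\one\longrightarrow\one_D
   \xrightarrow{\ 1\ }\one_C. \label{eq:beta}
\end{gather}
For $D$ proper, their direct images on $\Spec k$ are the maps of the
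introduction. By purity, the triangle~\eqref{eq:alpha}, and in particular the
motive $v_*\one$, commutes with transversal pullback. We call $\alpha$ the
\emph{residue}.

\subsection{The Kummer motive}

The residue at $0$ and the restriction to $1\in\Gm$ give a decomposition
$h(\Gm)=\one\oplus\one'$. The \emph{Kummer map} $\kappa\colon\one'\to\one$ in
$\DA(\Gm)$ is adjoint to the inclusion of the second summand. Thus it has residue
$1$ at the origin and vanishes at the point $1$. The \emph{Kummer motive} is
defined by the distinguished triangle
\begin{equation}\label{eq:kummer}
\one'\xrightarrow{\ \kappa\ }\one\longrightarrow\cK\xrightarrow{\ b\ }\one(-1).
\end{equation}

A unit $x$ on a scheme $S$ has a \emph{Kummer class}
$[x]:=x^*\kappa\colon\one_S'\to\one_S$. We keep this symbol for the maps obtained
from it by adjunction and restriction. We have $[xy]=[x]+[y]$. Indeed, on $\Gm^2$
the difference vanishes along $x=1$ and along $y=1$, so it is a map from $\one'$
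to the summand $\one(-2)[-2]$ of $h(\Gm^2)$, and such a map is zero. Moreover, if
$C=\dv(x)$ in~\eqref{eq:alpha}, then pullback along $x\colon D\to\Aff^1$ shows
that
\begin{equation}\label{eq:residue}
\alpha\circ[x]=1\colon\ \one_D'\to v_*\one\to\one_C'.
\end{equation}

\subsection{Nearby cycles}

The \emph{logarithm motive} is $\cL:=\colim_m\Sym^m\cK$, with transition maps
induced by $\one\to\cK$. Let $\iota$ be the composite $\one\to\cK\to\cL$. The
\emph{unipotent nearby cycles} of $M\in\DA(X_\eta)$ are
\[
\Upsilon_fM:=i^*j_*(M\otimes f_\eta^*\cL).
\]
The unit of adjunction and $\iota$ give the \emph{specialization map}
$\spe\colon\one\to i^*j_*\one\to\Upsilon_f\one$. We take the following facts from
Ayoub. They concern only the base $\Aff^1$.

\begin{prop}[{\cite[Prop.~3.4.9, \S\,3.6]{Ay07}, \cite[\S\S\,10--11]{Ay14}}]
\label{prop:log}\leavevmode
\begin{enumerate}
\item The motive $\Sym^m\cK$ is an iterated extension of
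$\one,\one(-1),\dots,\one(-m)$.
\item There is a distinguished triangle
$\cL'\xrightarrow{\epsilon}\one\xrightarrow{\iota}\cL\xrightarrow{N}\cL(-1)$,
and the restriction of $N$ to $\cK$ is $\iota(-1)\circ b$.
\item The map $\spe\colon\one\to\Upsilon_{\id}\one$ is an isomorphism.
\end{enumerate}
\end{prop}

The map $N$ induces the \emph{monodromy operator} of $\Upsilon_f$, and (2)
induces the distinguished \emph{monodromy triangle}
\begin{equation}\label{eq:mon}
(\Upsilon_f\one)'\xrightarrow{\ \epsilon\ }i^*j_*\one\xrightarrow{\ \iota\ }
\Upsilon_f\one\xrightarrow{\ N\ }\Upsilon_f\one(-1).
\end{equation}
For $\pi\colon Y\to X$ proper, the projection formula and proper base change give
an isomorphism, compatible with $N$,
\begin{equation}\label{eq:proper}
\Upsilon_f\,\pi_{\eta*}\simeq\pi_{\sigma*}\Upsilon_{f\pi}.
\end{equation}

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item In~\eqref{eq:mon} we have $\epsilon\circ\spe'=[f]$.
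\item If $f=s^m$, with $s\colon X\to\Aff^1$ smooth along $X_\sigma$, then
$\spe\colon\one\to\Upsilon_f\one$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
1. The maps $\cK\to\cL$ and $\iota(-1)$ extend to a morphism
from~\eqref{eq:kummer} to the triangle of Prop.~\ref{prop:log}(2). Its component
$c\in\End(\one)=\Q$ satisfies $c\,\iota=\iota$. Since $\iota\neq0$ by
Prop.~\ref{prop:log}(3), we get $c=1$, that is, $\epsilon\circ\iota'=\kappa$. Now
apply $i^*j_*f_\eta^*$.

2. As $[f]=m[s]$, the motives $f_\eta^*\cK$ and $s_\eta^*\cK$ are isomorphic
under $\one$, and hence so are $f_\eta^*\cL$ and $s_\eta^*\cL$. So we may take
$m=1$. Smooth base change then reduces us to Prop.~\ref{prop:log}(3).
\end{proof}

For a unit $x$ on $S$ and an integer $m\geq1$ invertible in $k$, let $\cR_m(x)$
be the direct image of $\one$ along the cover $S[x^{1/m}]\to S$. The
\emph{total} (or \emph{tame}) \emph{nearby cycles} are
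\begin{equation}\label{eq:total}
\Psi_f\one=\colim_m\Upsilon_f\cR_m(f),
\end{equation}
with $m$ ordered by divisibility. They inherit the operator $N$ from
$\Upsilon_f$. By~\eqref{eq:proper} and the proof of Lemma~\ref{lem:basic}(2), the
$m$th term is the unipotent nearby cycles motive of the base change of $f$ along
$t\mapsto t^m$. So~\eqref{eq:total} is the usual colimit description of Ayoub's
functor; see \cite[\S\,3.5]{Ay07} and \cite[\S\,2.2]{Ph}.

\begin{rmk}[Signs]
In~\eqref{eq:beta} and~\eqref{eq:kummer} we follow~\cite{AJ} in placing $\beta$
and $\kappa$ first in their triangles. One may instead take $\beta[1]$ and
$\kappa[1]$ to be the connecting maps. Then $\beta$ and $N$ both change sign, and
Thm.~\ref{thm:main} is unaffected.
\end{rmk}

\subsection{The variation}\label{sec:var}

Suppose that $f$ is smooth outside $o\in X_\sigma$, and let $M$ be $\Psi_f\one$
or $\Upsilon_f\one$. By~\eqref{eq:proper} and Lemma~\ref{lem:basic}(2), the
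restriction of $M$ to the smooth scheme $X_\sigma\setminus o$ is $\one$.
Localization and Prop.~\ref{prop:motives}(1) therefore give a bijection
\[
\Hom(o^*M,o^!M(-1))=\Hom(o_*o^*M,M(-1))\xrightarrow{\ \sim\ }\Hom(M,M(-1)).
\]
The \emph{variation} is the preimage of $N$. In other words, it is the unique map
for which $N$ is the composite
$M\to o_*o^*M\xrightarrow{\var}o_*o^!M(-1)\to M(-1)$.

\section{Reduction to a semistable family}\label{sec:model}

Theorem~\ref{thm:main} is local around $o$. Since $o$ is a regular $k$-point, we
may assume that $X=\Spec R$, that $x=(x_0,\dots,x_n)\colon X\to\Aff^{n+1}$ is
\'etale with $x^{-1}(0)=o$, and that
\[
f=F(x)+\sum_{|I|>r}h_Ix^I
\]
for finitely many $h_I\in R$. Let $X_r:=\Spec R[s]/(s^r-f)$, and write $o$ also
for its point above $o$. The following model is the one used in
\cite[Prop.~2.4]{Ill} and, for weights, in~\cite{Az}. We construct it from the
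standard presentation of a weighted blowup as a quotient by $\Gm$. For weights
$1$ it is the blowup of $X_r$ at $o$.

\begin{prop}\label{prop:model}
There is a projective morphism $Y\to X_r$, an isomorphism away from $o$, with $Y$
smooth and
\[
\dv(s)=D+E.
\]
Here $D$ and $E$ are smooth divisors meeting transversally, $D$ is the reduced
preimage of $o$, and $(D,D\cap E)$ is the pair $(D,C)$ of the introduction.
\end{prop}

\begin{proof}
The ring
\[
\widetilde R:=R[T_0,\dots,T_{n+1},\tau]/(x_i-\tau^{a_i}T_i)_{0\leq i\leq n}
\]
is \'etale over $k[T_0,\dots,T_{n+1},\tau]$, and
$\widetilde R/(\tau)=k[T_0,\dots,T_{n+1}]$. Grade it by $\deg R=0$,
$\deg\tau=-1$ and $\deg T_i=a_i$, where $a_{n+1}:=1$. Put
\[
s:=\tau T_{n+1},\qquad
H:=F(T)-T_{n+1}^r+\sum_I h_I\tau^{|I|-r}T^I,\qquad B:=\widetilde R/(H).
\]
Then $H$ is homogeneous and $\tau^rH=f-s^r$. We take $Y:=\Proj B_{\geq0}$.

The ring $B_0$ is a quotient of $R[s]/(s^r-f)$, and $B_{\geq0}$ is generated over
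it by the elements $\tau^eT_i$ with $0\leq e<a_i$. Hence $Y$ is projective over
$X_r$. As $T_i$ divides $(\tau^eT_i)^{a_i}$ in $B_{\geq0}$, the charts
$\Spec B[T_i^{-1}]_0$ cover $Y$. Thus $Y$ is the quotient by $\Gm$ of
\[
W:=\Spec B\setminus V(T_0,\dots,T_{n+1}).
\]
Near each point of $W$ there is a homogeneous unit of degree $1$. One can take
$\tau^{-1}$ or $T_{n+1}$, unless $\tau=T_{n+1}=0$ at the point. In that case $F$
vanishes there, and (b) provides a Laurent monomial in the non-vanishing $T_i$.
So $W\to Y$ is a Zariski $\Gm$-torsor. Let $D,E\subset Y$ be cut out by $\tau$
and $T_{n+1}$, respectively. Smoothness and transversality can be checked on $W$.

Inverting $\tau$ gives $B[\tau^{-1}]=\mathcal O(X_r)[\tau^{\pm1}]$. Hence
$Y\setminus D=X_r\setminus o$, and there $s$ is a smooth morphism, being a base
change of $f|_{X\setminus o}$. At a point of $W$ with $\tau=0$ we have
\[
dH\equiv dF-rT_{n+1}^{r-1}\,dT_{n+1}\pmod{d\tau}.
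\]
If $T_{n+1}\neq0$, then $dH$ and $d\tau$ are independent, because $r$ is
invertible. If $T_{n+1}=0$, then $dH$, $d\tau$ and $dT_{n+1}$ are independent by
(a). This proves smoothness and transversality. Finally, all $x_i$ vanish on $D$,
and $B/(\tau)=k[T_0,\dots,T_{n+1}]/(F-T_{n+1}^r)$. This identifies $D$ and
$D\cap E$.
\end{proof}

\section{The monodromy of a family with two branches}\label{sec:monodromy}

Let $Y$ be any smooth scheme with a function $s$ such that $\dv(s)=D+E$, where
$D$ and $E$ are smooth divisors meeting transversally in $C$. Fix $r\geq1$ and
put
\[
g:=s^r,\qquad Z:=D\cup E,\qquad P:=\Upsilon_g\one\in\DA(Z).
\]
We name the inclusions as follows:
\[
A:=D\setminus C\xrightarrow{\ v\ }D\xrightarrow{\ u\ }Z\xrightarrow{\ i\ }Y
\xleftarrow{\ j\ }Y_\eta .
\]
By Lemma~\ref{lem:basic}(2), the map $\spe\colon\one_Z\to P$ is an isomorphism
outside $C$. We use it to identify the restriction of $P$ to the open subscheme
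$A\subset Z$ with $\one$. Adjunction then gives maps $u^*P\to v_*\one$ and
$v_!\one\to u^!P$.

\subsection{Nearby cycles along a branch}

The next lemma also follows from a general theorem of
Ayoub~\cite[Thm.~3.3.44]{Ay07}. In our situation, purity is enough.

\begin{lem}\label{lem:branch}
The maps $u^*P\to v_*\one$ and $v_!\one\to u^!P$ are isomorphisms. So is the map
$P\to P_m:=\Upsilon_g\cR_m(s)$, for every $m$ invertible in $k$.
\end{lem}

\begin{proof}
Call $M\in\DA(Y_\eta)$ \emph{good} if the unit $\id\to v_*v^*$ is invertible on
$(j_*M)|_D$, that is, if $(j_*M)|_D$ lies in the essential image of $v_*$. Good
motives are closed under twists, extensions, retracts and colimits.

The motive $\one$ is good. To see this, take the residue triangle of the divisor
$A\subset Y\setminus E$, push it forward along $l\colon Y\setminus E\to Y$, and
restrict it to $D$. This exhibits $(j_*\one)|_D$ as an extension of $v_*\one'$ by
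$(l_*\one)|_D$. The latter is $v_*\one$, since $D$ is transversal to $E$.

The motive $\cR_m(s)$ is good. The question is local near $C$, so we may assume
that $s=xy$, where $x$ and $y$ are equations of $E$ and $D$ and
$(x,y)\colon Y\to\Aff^2$ is smooth. Consider the finite morphism
$q\colon Y[x^{1/m},y^{1/m}]\to Y$. Its source is smooth, and the reduced
preimages of $D$ and $E$ are smooth and transversal. By the previous paragraph
and proper base change, $q_{\eta*}\one$ is good. The \'etale cover $q_\eta$
factors through a cover of $Y_\eta[s^{1/m}]$, so $\cR_m(s)$ is a retract of
$q_{\eta*}\one$.

By Prop.~\ref{prop:log}(1), the motive $\cR_m(s)\otimes g_\eta^*\cL$ is good as
well. This says that $u^*P_m\simeq v_*v^*u^*P_m$, and $m=1$ gives the first
assertion. By symmetry, the same holds for the branch $E$.

Outside $C$, the map $P\to P_m$ is invertible, by~\eqref{eq:proper} and
Lemma~\ref{lem:basic}(2) for the function $g=(s^{1/m})^{rm}$ on $Y[s^{1/m}]$. By
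what we just proved, it is then invertible on $D$ and on $E$, hence on $Z$.

Lastly, let $w\colon E\setminus C\to Z$ be the complement of $D$. In the
localization triangle $u^!P\to P\to w_*w^*P$, the second map is invertible on
$E$. So the restriction of $u^!P$ to $C$ vanishes, which means that
$v_!\one\simeq u^!P$.
\end{proof}

\subsection{The monodromy}

\begin{prop}\label{prop:key}
The map $-rN\colon P\to P(-1)$ is the composite
\[
P\longrightarrow v_*\one\xrightarrow{\ \alpha\ }\one_C'
\xrightarrow{\ \beta(-1)\ }v_!\one(-1)\longrightarrow P(-1).
\]
\end{prop}

\begin{proof}
Let $\rho\colon P\to\one_C'$ be the composite of the first two arrows, and let
$\beta_Z\colon\one_C[-1]\to\one_Z$ be $\beta$ followed by $v_!\one\to\one_Z$. We
must show that $-rN=(\spe\circ\beta_Z)(-1)\circ\rho$.

\medskip\noindent\emph{Step 1: two triangles.}
The first is the Mayer--Vietoris triangle of the closed cover $Z=D\cup E$:
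\begin{equation}\label{eq:MV}
\one_C[-1]\xrightarrow{\ \beta_Z\ }\one_Z\xrightarrow{(1,1)}\one_D\oplus\one_E
\xrightarrow{(1,-1)}\one_C .
\end{equation}
Its first arrow is indeed $\beta_Z$. For $v_!\one\to\one_Z$ and the inclusion of
the summand $\one_D$ extend to a morphism from~\eqref{eq:beta} to~\eqref{eq:MV},
whose component on $\one_C$ fixes $1\colon\one_D\to\one_C$ and so is the
identity.

For the second, factor $\spe$ as
$\one_Z\to i^*j_*\one\xrightarrow{\iota}P$. We know the cones of all three maps.
\begin{itemize}
\item The cone of $\one_Z\to i^*j_*\one$ is given by the localization boundary
$\partial\colon i^*j_*\one\to Q:=i^!\one[1]$.
\item The cone of $\iota$ is given by $N\colon P\to P(-1)$, by~\eqref{eq:mon}.
\item The cone of $\spe$ is given by $\rho\colon P\to\one_C'$. Indeed, it is
supported on $C$, so it can be computed on $D$. There $\spe$ is the map
$\one_D\to v_*\one$ of~\eqref{eq:alpha}, by Lemma~\ref{lem:branch}.
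\end{itemize}
The octahedral axiom yields a distinguished triangle
\begin{equation}\label{eq:oct}
P'\xrightarrow{\ \partial\epsilon\ }Q\xrightarrow{\ \theta\ }\one_C'
\xrightarrow{\ \nu\ }P(-1),
\qquad\text{with}\quad\theta\partial=\rho\iota,\quad\nu\rho=N.
\end{equation}

\medskip\noindent\emph{Step 2: two residues.}
Purity for $D\subset Y$ gives a map $\gamma_D\colon\one_D'\simeq u^!Q\to Q$, and
likewise we have $\gamma_E\colon\one_E'\to Q$. Suppose that $x$ is an equation of
$E$ on some open subset of $Y$. By~\eqref{eq:residue} and the naturality of
localization for $E\subset Z$, on that subset we have
\begin{equation}\label{eq:local}
\partial\circ[x]=\gamma_E\circ1\colon\ \one_Z'\to Q .
\end{equation}
The same holds for $D$. We claim that
\begin{equation}\label{eq:two}
\partial\circ[g]=r\,(\gamma_D\circ1+\gamma_E\circ1)
\qquad\text{and}\qquad
\theta\circ\gamma_E=1\colon\ \one_E'\to\one_C'.
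\end{equation}

We have $[g]=r[s]$, and away from either branch $s$ is an equation of the other.
So the first identity holds on $Z\setminus C$ by~\eqref{eq:local}. The difference
of its two sides therefore factors through $\one_C'$. It vanishes because, by
purity for $C\subset Y$,
\[
\Hom(\one_C',Q)=\Hom(\one_C(-1)[-1],\one_C(-2)[-3])=0 .
\]

The second identity is an equality in
$\Hom(\one_E',\one_C')=\Hom(\one_Z',\one_C')=\End(\one_C)$, that is, of locally
constant functions on $C$. So we may assume that $E$ has an equation $x$. Then
\[
\theta\circ\gamma_E\circ1=\theta\partial\circ[x]=\rho\iota\circ[x]
=\alpha\circ[x|_A]=1 .
\]
The third equality holds because $x$ is a unit on $Y\setminus E$, so that
$\iota\circ[x]$ restricts on $A$ to $\spe\circ[x|_A]$. The fourth
is~\eqref{eq:residue}, as $x|_D$ is an equation of $C$.

\medskip\noindent\emph{Step 3: comparison.}
Twist~\eqref{eq:MV} by $(-1)$ and rotate it backwards twice. This negates two
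arrows, and negating two arrows of a triangle does not change its isomorphism
class. So both rows of the following diagram are distinguished:
\[
\begin{tikzcd}[column sep=large,row sep=large]
\one_Z' \ar[r,"{(1,1)}"] \ar[d,"{\spe'}"']
& \one_D'\oplus\one_E' \ar[r,"{(1,-1)}"] \ar[d,"{r(\gamma_D,\gamma_E)}"]
& \one_C' \ar[r,"\beta_Z(-1)"] \ar[d,dashed,"\varphi"]
& \one_Z(-1) \ar[d,"\spe(-1)"] \\
P' \ar[r,"\partial\epsilon"']
& Q \ar[r,"\theta"']
& \one_C' \ar[r,"\nu"']
& P(-1).
\end{tikzcd}
\]
The left square commutes, by Lemma~\ref{lem:basic}(1) and the first identity
in~\eqref{eq:two}. Hence there is a map $\varphi$ making the other two squares
commute. On the summand $\one_E'$, the middle square reads
$-\varphi\circ1=r\,\theta\gamma_E=r\cdot1$, so $\varphi=-r$. The right square now
reads $-r\nu=(\spe\circ\beta_Z)(-1)$. Composing with $\rho$ and using
$\nu\rho=N$ finishes the proof.
\end{proof}

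\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi\colon Y\to X_r\to X$ be given by Prop.~\ref{prop:model}, so that
$f\pi=s^r=g$. As $Y_\eta=X_\eta[f^{1/r}]$, we have
$\pi_{\eta*}\cR_m(s)=\cR_{rm}(f)$. By~\eqref{eq:proper} and
Lemma~\ref{lem:branch}, the system~\eqref{eq:total} is constant on the multiples
of $r$, and
\begin{equation}\label{eq:push}
\Psi_f\one\simeq\Upsilon_f\cR_r(f)\simeq\pi_{\sigma*}P,
\end{equation}
compatibly with $N$. The reduced fibre of $\pi_\sigma$ over $o$ is the proper
morphism $p\colon D\to o$. Base change and Lemma~\ref{lem:branch} give
\[
o^*\Psi_f\one\simeq p_*u^*P\simeq p_*v_*\one=h(A),\qquad
o^!\Psi_f\one\simeq p_*u^!P\simeq p_*v_!\one=\hc(A).
\]
Under the base change isomorphisms, $\pi_{\sigma*}$ carries the unit $P\to u^*P$
and the counit $u^!P\to P$ to the unit and counit for $o$. Applying
$\pi_{\sigma*}$ to Prop.~\ref{prop:key} thus expresses $-rN$ as
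\[
\Psi_f\one\to o_*o^*\Psi_f\one\xrightarrow{\ \beta(-1)\circ\alpha\ }
o_*o^!\Psi_f\one(-1)\to\Psi_f\one(-1).
\]
By the uniqueness in \S\,\ref{sec:var}, we conclude that
$-r\cdot\var=\beta(-1)\circ\alpha$.
\end{proof}

We turn to the unipotent nearby cycles. Let $\mu_r$ act on $D$, and so on $A$, by
scaling $T_{n+1}$. By $\mu_r$-\emph{invariants} we mean the image of the
idempotent that becomes the average over $\mu_r$ after extending scalars to
$k(\mu_r)$. This extension is finite \'etale, hence faithful on motives, so there
is at most one such idempotent.

\begin{cor}\label{cor:unipotent}
The isomorphisms of Thm.~\ref{thm:main} restrict to
\[
o^*\Upsilon_f\one\simeq h(A)^{\mu_r},\qquad
o^!\Upsilon_f\one\simeq\hc(A)^{\mu_r}.
\]
Under them, $-r$ times the variation of $\Upsilon_f\one$ is the restriction of
$\beta(-1)\circ\alpha$.
\end{cor}

\begin{proof}
The normalized trace splits $\one\to\cR_r(f)$. By~\eqref{eq:push}, this makes
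$\Upsilon_f\one$ the image of an idempotent of $\Psi_f\one$ that commutes with
$N$, and hence with $\var$. (For the splitting in general, see
\cite[Thm.~1.7.5]{Pr}.) Over $k(\mu_r)$, the idempotent is the average of the
deck transformations $s\mapsto\zeta s$. These extend to $Y$ by
$T_{n+1}\mapsto\zeta T_{n+1}$, preserving $g$, $D$ and $E$. The isomorphisms of
the theorem are built from $\spe$, adjunction and base change, so they are
equivariant.
\end{proof}

\section{The case of a quadratic singularity}\label{sec:quadratic}

\begin{cor}[{The quadratic Picard--Lefschetz formula, \cite[\S\,6]{AJ}}]
In Thm.~\ref{thm:main}, let $k$ be algebraically closed, let all weights be $1$,
and let $r=2$. There are fibre sequences
\begin{gather*}
\one\to o^*\Psi_f\one\xrightarrow{m_1}\one(-\lceil n/2\rceil)[-n],\\
\one(-\lfloor n/2\rfloor)[-n]\xrightarrow{m_2}o^!\Psi_f\one\to\one(-n)[-2n].
\end{gather*}
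We have $\var=0$ for $n$ even, and $\var=-m_2(-1)\circ m_1$ for $n$ odd.
\end{cor}

\begin{proof}
We use the standard description of a split quadric $V$ of dimension
$d$~\cite[\S\S\,66, 68]{EKM}. Classes in $\CH^p(V)_\Q$ are maps
$\one(-p)[-2p]\to h(V)$, and a homogeneous basis of $\CH^*(V)_\Q$ decomposes
$h(V)$ into Tate motives. One basis consists of the powers $1,\xi,\dots,\xi^d$ of
the hyperplane class and, for $d$ even, the difference $\delta=\ell_1-\ell_2$ of
the two classes of maximal linear subspaces. These satisfy
$\ell_1+\ell_2=\xi^{d/2}$.

The motive $\hc(A)$ is the fibre of the restriction $h(D)\to h(C)$, which sends
$\xi^p$ to $\xi^p$ for $p<n$ and kills $\xi^n$ and $\delta$. The motive $h(A)$ is
the cone of the Gysin map $h(C)(-1)[-2]\to h(D)$, which sends $\xi^p$ to
$\xi^{p+1}$ and kills $\delta$. Cancelling the summands on which these maps are
invertible gives the two fibre sequences.

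If $n$ is even, the Gysin map is split injective. So $\alpha=0$ and $\var=0$. If
$n$ is odd, then $\delta$ is a class on $C$, and the cancellation gives
$\alpha=\delta'\circ m_1$. Since $\beta$ kills $\ell_1+\ell_2$, we may take
$m_2:=\beta\circ\ell_1[-1]=\tfrac12\,\beta\circ\delta[-1]$.
Theorem~\ref{thm:main} then says that $-2\,\var=2\,m_2(-1)\circ m_1$.
\end{proof}

\begin{rmk}\label{rmk:even}
For $n$ even, the reflection $T_{n+1}\mapsto-T_{n+1}$ exchanges $\ell_1$ and
$\ell_2$ on $D$. Hence $o^*\Upsilon_f\one\simeq\one$ by
Cor.~\ref{cor:unipotent}, whereas $h(A)\simeq\one\oplus\one(-n/2)[-n]$. So the
distinction made in Rmk.~\ref{rmk:correction} matters already for ordinary double
points.
\end{rmk}

\end{document}
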